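# The strong order of penalization and projection schemes for reflected diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The penalization scheme and the projected Euler scheme for a normally reflected diffusion are known to converge, up to logarithms, with strong order 1/2 in convex polyhedra and with order at least 1/4 in general convex domains. We show that the exponent 1/4 cannot be improved, even in dimension three with constant coefficients. We also show that the order is 1/2 in two large classes: isotropic noise in an arbitrary convex body, and arbitrary Lipschitz coefficients in a smooth domain. Both positive results extend to nonconvex domains.

## 1. Introduction

Fix $d\ge2$ and $T>0$. Let $D\subset\mathbb R^d$ be the closure of a bounded connected open set. We assume that $D$ is *semiconvex*: near each boundary point, in suitable orthonormal coordinates, it is the epigraph $\{y_d\ge f(y')\}$ of a Lipschitz function $f$ such that $f+C|\cdot|^2$ is convex. All convex bodies and all $C^{1,1}$ domains are semiconvex. The set of outward unit normals at $y\in\partial D$ is
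$$N(y)=\{(\xi,-1)/\sqrt{1+|\xi|^2}:\ \xi\in\partial f(y')\}.$$
We put $N(y)=\emptyset$ at interior points.

Let $\sigma,b$ be bounded and Lipschitz on $\mathbb R^d$, and let $x_0\in D$. The reflected equation is
$$X_t=x_0+\int_0^t\sigma(X)\,dW+\int_0^tb(X)\,ds-\int_0^t\nu\,dL,\qquad X_t\in D,\tag{1}$$
where $L$ is continuous and nondecreasing and $\nu_t\in N(X_t)$ for $dL$-a.e. $t$. It has a unique strong solution [T, Sa].

Let $\Pi$ be a Borel nearest-point map onto $D$. Let $G$ be a Lipschitz vector field that equals $x-\Pi(x)$ near $D$ and satisfies $\langle x,G(x)\rangle\ge-C(1+|x|)$. For convex $D$ we take $G=\mathrm{id}-\Pi$ everywhere. In general one can use the truncated field of [RW]. With $t_k=k/n$ and $X^n_0=x_0$, the two standard approximations are
$$dX^n_t=\sigma(X^n_t)\,dW_t+b(X^n_t)\,dt-nG(X^n_t)\,dt,\tag{P}$$
$$X^n_{t_{k+1}}=\Pi\big(X^n_{t_k}+\sigma(X^n_{t_k})(W_{t_{k+1}}-W_{t_k})+b(X^n_{t_k})/n\big).\tag{E}$$
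In (E), $X^n$ is constant on $[t_k,t_{k+1})$. Write $\mathcal E_n=\sup_{t\le T}|X^n_t-X_t|$.

### Previous results

For both schemes, the best known bounds are
$$\|\mathcal E_n\|_p\le C\Big(\frac{\log n}{n}\Big)^{1/4}\ \text{in convex domains},\qquad \|\mathcal E_n\|_p\le C\Big(\frac{\log n}{n}\Big)^{1/2}\ \text{in convex polyhedra}.\tag{2}$$
For (E) they are due to Pettersson [Pe] and Słomiński [S1, S2], and for (P) to Słomiński [S3]. Menaldi [M] stated a better rate for (P) in bounded convex domains in 1983. Pettersson found a gap in that proof, and the corrected argument gives only orders below 1/4; see [S3, Remark 4.2].

The order 1/4 is still the one quoted and used even for smooth convex domains [HST, SCK]. In nonsmooth nonconvex domains, Ren and Wu [RW] proved that (P) converges in $L^p$, without a rate. Order 1/2 is known for the Euler–Peano scheme (see [S1, CHC]), but that scheme requires an exact solution of the Skorokhod problem at each step.

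### New results

The first theorem shows that the exponent 1/4 in (2) is optimal.

**Theorem 1.** *For every $\delta>0$ there are a convex body $D\subset\mathbb R^3$, an interior point $x_0$ and a constant matrix $\sigma$ of rank two such that, with $b=0$, both schemes satisfy*
$$\mathbb P\Big(\int_0^T|X^n_t-X_t|\,dt\ge n^{-1/4-\delta}\Big)\ge\frac12$$
*for all large $n$. This remains true under any coupling of $X^n$ and $X$.*

In particular, both $\mathbb E\,\mathcal E_n$ and $\sup_{t\le T}\mathbb E|X^n_t-X_t|$ are at least $cn^{-1/4-\delta}$. The next two theorems show that such a loss requires both anisotropic noise and a nonsmooth boundary.

**Theorem 2.** *Let $D$ be semiconvex, for instance any convex body. Suppose that $\sigma\sigma^{\mathsf T}(x)=a(x)I$ with $a>0$ on $D$. Then, for both schemes and all $p\ge1$, $n\ge2$,*
$$\|\mathcal E_n\|_p\le C_p\,n^{-1/2}(\log n)^{5/2}.$$

**Theorem 3.** *Let $\partial D$ be of class $C^3$, with $D$ not necessarily convex and $\sigma$ possibly degenerate. Then, for both schemes and all $p\ge1$, $n\ge2$,*
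$$\|\mathcal E_n\|_p\le C_p\,n^{-1/2}(\log n)^{1/2}.$$

Theorem 2 covers reflected Brownian motion and the projected Langevin algorithm of [BEL]. The exponent 1/2 is best possible for the usual reasons: with Brownian noise, (E) is constant on intervals of length $1/n$, and (P) leaves $D$ by distances of order $n^{-1/2}$. Our constants depend on the domain and the dimension. We do not claim that the power of the logarithm in Theorem 2 is optimal.

### Method

The upper bounds start from the idea of Ren and Wu [RW]. The approximation stays in a thin layer around $D$, and its total push is controlled there. The exterior sphere condition makes the pushes monotone up to a quadratic error, which an exponential weight removes.

Applied to $|X^n-X|^2$, this argument loses a square root. We apply it to a distance that is flattened in a moving normal direction. A fixed gauge with flat faces was used for polyhedra by Dupuis and Ishii [DI]. Moving the direction has a cost, which we bound using the fact that the normal of a semiconvex domain has bounded variation.

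The lower bound uses the Varadhan–Williams harmonic function of a wedge [VW].

## 2. Proof of Theorem 1

Fix $1<q<2$ and $q\pi/2<\vartheta<\pi$, and put
$$\alpha=2-\pi/\vartheta,\qquad \gamma=2-q(2-\alpha).$$
Then
$$2-2/q<\alpha<1,\qquad 0<\gamma<2-q,\qquad q\alpha-\gamma=2q-2>0.\tag{3}$$
Let $B=(B^1,B^2)$ be a Brownian motion with unit variances and correlation $-\cos\vartheta\in(0,1)$. Choose $\sigma$ so that $\sigma W=(B^1,B^2,0)$.

We first work in the unbounded convex set
$$D_\infty=\{(x_1,x_2,z):\ x_1\ge0,\ x_2\ge0,\ x_1+x_2\ge|z|^q\},$$
where (1) is also well posed [T]. The starting point is $(z_0^q,z_0^q,z_0)$, with $z_0\in(0,1)$ chosen below. Write $X=(U,Z)$ and $X^n=(U^n,Z^n)$, where $Z,Z^n$ are the third coordinates.

For small parameters $\mu>0$ and $0<\kappa\le1/25$, set
$$\eta=n^{-1/2},\qquad u=(\kappa\eta)^{1/q},\qquad t_*=\mu^2u^{2\gamma/\alpha}.$$
We will show that $Z$ needs time at least $2t_*$ to cross $[2u,4u]$, whereas $Z^n$ crosses $(u,5u)$ in time at most $t_*$. In Steps 1–4, constants depend only on $q,\vartheta$. We take $n$ so large that $5u<z_0$.

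### Step 1. The dynamics

The normal cones of $D_\infty$ are generated by the gradients of the active constraints. Hence $Z$ is nonnegative and nonincreasing, and
$$dU^i=dB^i+d\ell^i+d\ell,\qquad dZ=-qZ^{q-1}d\ell.$$
Here $\ell^i$ increases only when $U^i=0$, and $\ell$ only when $U^1+U^2=Z^q$.

Similarly, if $z>0$, the projection $(y,v)=\Pi(x,z)$ satisfies $0<v\le z$ and
$$y_i=x_i+\lambda_i+\lambda,\qquad z-v=q\lambda v^{q-1},$$
with $\lambda_i,\lambda\ge0$, $\lambda_iy_i=0$ and $\lambda(y_1+y_2-v^q)=0$. So $Z^n$ is positive and nonincreasing in both schemes. We record two further consequences.

**(a)** We have $x_i\le y_i$, and $x_i<y_i$ implies $y_i\le v^q$. If $v<z$, then $x_i<y_i$ for both $i$.

**(b)** If $x_1,x_2\le-\eta$ and $z\ge u$, then $z-v\ge\frac12\eta u^{q-1}$ for large $n$.

To see (b), note that some $y_i$ is positive, so $\lambda=y_i-x_i\ge\eta$. Therefore $z-v\ge\min\{u/2,\eta(u/2)^{q-1}\}$. Finally, $\eta u^{q-2}=u^{2q-2}/\kappa\to0$.

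Let $R^{s,i}_t=B^i_t-\min_{s\le r\le t}B^i_r$. Thus $R^s$ is $B$ reflected in the quadrant, started from $0$ at time $s$.

**(c)** If $U^1_s,U^2_s,Z_s^q\le h$, then $U^i_t\le h+R^{s,i}_t$ for $t\ge s$. The same holds for (P), and for (E) when $s,t$ are grid times.

Indeed, between the last time the coordinate was at most $h$ and time $t$, it receives no push. For the schemes this follows from (a).

### Step 2. A harmonic function

For $x\ne0$ in the quadrant, write
$$x_1e^{-i\vartheta/2}+x_2e^{i\vartheta/2}=re^{i\phi},\qquad|\phi|\le\vartheta/2,$$
and put $\Phi(x)=r^\alpha\cos\alpha\phi$. By the choice of correlation, this linear map sends $B$ to a conformal martingale. So the generator of $B$ annihilates $\Phi$. Moreover,
$$\partial_1\Phi=\alpha r^{\alpha-1}\cos\big(\tfrac\vartheta2+(1-\alpha)\phi\big),\qquad \partial_2\Phi=\alpha r^{\alpha-1}\cos\big(\tfrac\vartheta2-(1-\alpha)\phi\big).$$
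Since $(2-\alpha)\vartheta=\pi$ and $\vartheta<\pi$, we obtain
$$\partial_i\Phi=0\ \text{ on }\{x_i=0\},\qquad\Phi\asymp|x|^\alpha,\qquad(\partial_1+\partial_2)\Phi\asymp|x|^{\alpha-1}.\tag{4}$$

### Step 3. The reflected process is slow

For $a>0$ let $T_a=\inf\{t:Z_t\le a\}$. Up to $T_a$, the process $U$ stays away from $0$. By Itô's formula and (4),
$$\Phi(U_t)=\Phi(U_0)+M_t+A_t,$$
where $M_{\cdot\wedge T_a}$ is a martingale and $dA\asymp Z^{q(\alpha-1)}d\ell\asymp-Z^{\gamma-1}dZ$. Thus
$$A_t-A_s\asymp Z_s^\gamma-Z_t^\gamma.\tag{5}$$

Stop at the first of $T$, $T_a$ and the time when $|U|\ge r$. Since $\Phi(U_0)+A\le Cz_0^\gamma$ and $U^1\ge B^1$, we get
$$\mathbb P(T_a>T)\le Cz_0^\gamma r^{-\alpha}+\mathbb P\big(\max_{[0,T]}B^1<r\big).$$
Choose first $r$ and then $z_0$ so that the right side is at most $1/10$. This choice does not depend on $a$.

On $\{T_{4u}<\infty\}$, the time $T_{4u}$ belongs to the support of $d\ell$, so $U^1+U^2=(4u)^q$ at that time. Apply optional stopping between $T_{4u}$ and $T_{2u}\wedge(T_{4u}+2t_*)$. By (5) and (c),
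$$cu^\gamma\,\mathbb P\big(T_{2u}\le T_{4u}+2t_*\mid\mathcal F_{T_{4u}}\big)\le C(u^q+\sqrt{t_*})^\alpha.$$
As $q\alpha>\gamma$, it follows that
$$\mathbb P\big(Z\text{ spends time at least }2t_*\text{ in }[2u,4u]\text{ before }T\big)\ge\tfrac9{10}-C\mu^\alpha-o(1).\tag{6}$$

### Step 4. The schemes are fast

Let $S=\inf\{t:Z^n_t\le5u\}$. If $S=\infty$, then $Z^n$ never visits $(u,5u)$. We therefore work conditionally on $\mathcal F_S$, on the event $\{S<\infty\}$.

By (a), $U^{n,i}_S\le(5u)^q\le\eta$. For (E), apply (a) to the step ending at $S$. For (P), apply it along times $t\uparrow S$ at which $\dot Z^n_t<0$. With $R=R^S$, statement (c) now gives $U^{n,i}\le\eta+R^i$ after $S$, at grid times in the case of (E).

Define
$$\tau_0=S,\qquad\tau_{j+1}=\inf\{t\ge\tau_j+2/n:\ |R_t|\le\eta\}.$$
The supremum of $|R|^\alpha$ over $[\tau_j,\tau_j+2/n]$ has conditional mean at most $C\eta^\alpha$. From then until $\tau_{j+1}$, $\Phi(R)$ is a nonnegative martingale by (4). Hence
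$$\mathbb P\Big(\sup_{[\tau_j,\tau_{j+1})}|R|\ge r\ \Big|\ \mathcal F_{\tau_j}\Big)\le C(\eta/r)^\alpha.$$
Since $R$ is unbounded, all $\tau_j$ are finite. Since $R^1_t\ge B^1_t-B^1_S$, for every integer $K\ge1$ we have
$$\mathbb P(\tau_K>S+t_*)\le CK(\eta/r)^\alpha+Cr/\sqrt{t_*}.\tag{7}$$

Call trial $j$ *successful* if either $Z^n_{\tau_j+2/n}\le u$, or $Z^n$ decreases by at least $\frac12\eta u^{q-1}$ during $(\tau_j,\tau_j+2/n]$. We claim that, given $\mathcal F_{\tau_j}$, this has probability at least a constant $p_0>0$.

*Scheme (E).* Let $t_k$ be the first grid time with $t_k\ge\tau_j$. With probability bounded below, both $B^i$ oscillate by at most $\eta$ on $[\tau_j,t_k]$ and have increments at most $-4\eta$ on $[t_k,t_{k+1}]$. Then $U^{n,i}_{t_k}\le3\eta$, and the next point to be projected has $x_1,x_2\le-\eta$. Now apply (b).

*Scheme (P).* By (a), the drift of $U^{n,i}$ is at most $n(\eta-U^{n,i})^+$. By comparison and scaling, $U^{n,i}_{\tau_j+s/n}\le\eta\psi^i_s$, where
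$$d\psi^i=d\tilde B^i+(1-\psi^i)^+ds,\qquad\psi^i_0=2,$$
and $\tilde B$ is a copy of $B$ independent of $\mathcal F_{\tau_j}$. The map $\tilde B\mapsto\psi$ is continuous and onto the continuous paths starting at $(2,2)$. The law of $\tilde B$ has full support. So, with a fixed positive probability, $\psi^1,\psi^2\le-1$ on $[1,2]$. Now integrate $\dot Z^n=-n(z-v)$ and use (b). This proves the claim.

Take $K=\lceil16u^{2-q}/(p_0\eta)\rceil$, which tends to infinity with $n$. By Chebyshev's inequality for martingales, at least $p_0K/2$ of the first $K$ trials succeed with probability $1-o(1)$. In that case $Z^n_{\tau_K}\le u$. Also
$$K\eta^\alpha\le Cu^{2-q}\eta^{\alpha-1}=C\kappa^{1-\alpha}u^\gamma.$$
Using (7) with $r=\mu\sqrt{t_*}=\mu^2u^{\gamma/\alpha}$, we conclude that
$$\mathbb P\big(Z^n\text{ spends time at most }t_*\text{ in }(u,5u)\big)\ge1-C\kappa^{1-\alpha}\mu^{-2\alpha}-C\mu-o(1).\tag{8}$$

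### Step 5. Conclusion

Choose first $\mu$ and then $\kappa$ so that the probabilities in (6) and (8) are at least $4/5$ for large $n$.

Let $D=D_\infty\cap\{x_1,x_2\le H\}$, a convex body. By (a) and (c), the first two coordinates of $X$, $X^n$ and $\Pi(X^n)$ are at most $1+\max_{[0,T]}|R^0|$ on $[0,T]$. Choose $H$ so that this bound is below $H$ with probability at least $19/20$. On that event, replacing $D_\infty$ by $D$ changes none of the processes on $[0,T]$.

For the domain $D$, each of the events in (6) and (8), restricted to $[0,T]$, therefore has probability at least $3/4$. Under any coupling, both occur with probability at least $1/2$. When they do, $|Z^n-Z|\ge u$ for a time at least $t_*$, so
$$\int_0^T|X^n_t-X_t|\,dt\ge ut_*=c\,n^{-(1+2\gamma/\alpha)/(2q)}.$$
By (3), $(1+2\gamma/\alpha)/(2q)\to1/4$ as $q\uparrow2$. This proves Theorem 1. ∎

## 3. Preparations for the upper bounds

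From now on, constants do not depend on $n$, and we may assume that $n$ is large. By compactness, a semiconvex domain has constants $c_0,\beta,\delta_0>0$ with the following properties, which are the conditions used in [Sa, RW].

**(A)** $\langle x-y,\nu\rangle\le c_0|x-y|^2$ for $x\in D$, $y\in\partial D$ and $\nu\in N(y)$.

**(B)** For each $x\in D$ there is a unit vector $l$ such that $\langle l,\nu\rangle\ge1/\beta$ whenever $\nu\in N(y)$ and $|y-x|\le\delta_0$.

The following lemma is a local form of the variation estimates in [T, Sa, RW].

**Lemma 4.** *There are $C_0,\delta_1>0$ with the following property. Let $y:[s,t]\to D$ and $k_u=\int_s^u\nu\,d\ell$, where $\ell$ is continuous and nondecreasing, $\ell_s=0$, and $\nu_u\in N(y_u)$ for $d\ell$-a.e. $u$. If $0<\delta\le\delta_1$ and $|y_u-y_s+k_u|\le\delta$ on $[s,t]$, then $\ell_t\le C_0\delta$.*

*Proof.* Take $C_0=4\beta^2$ and suppose that $\ell_u=C_0\delta$ for some $u$. Then $|y_v-y_s|\le(1+C_0)\delta$ on $[s,u]$. For small $\delta_1$, (B) gives $|k_u|\ge\ell_u/\beta$, while (A) gives
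$$|k_u|^2=2\int_s^u\langle k_v,\nu_v\rangle\,d\ell_v\le2\ell_u\big(\delta+c_0(1+C_0)^2\delta^2\big)<4\delta\ell_u.$$
Hence $\ell_u<C_0\delta$, a contradiction. ∎

### A common form for the two schemes

Put
$$w_t=x_0+\int_0^t\sigma(X)\,dW+\int_0^tb(X)\,ds,$$
and define $\bar w$ in the same way with $X^n$ in place of $X$. Let $\varepsilon=A_0\sqrt{\log n/n}$, with $A_0$ large. For a small constant $c_1$, let
$$\zeta=T\wedge\inf\{t:\ |\bar w_t-\bar w_s|\ge c_1\varepsilon\text{ for some }s\in[(t-1/n)^+,t]\}.$$
The exponential martingale inequality gives $\mathbb P(\zeta<T)\le Cn^{1-cA_0^2}$.

For (E), $\mathcal E_n$ is bounded. For (P), Itô's formula for $(1+|x|^2)^{1/2}$ gives $\|\mathcal E_n\|_{2p}\le Cn$. We can therefore fix $A_0=A_0(p)$ so that
$$\|\mathcal E_n1_{\{\zeta<T\}}\|_p\le C/n.\tag{9}$$

On $[0,\zeta]$, we claim that there are adapted processes $\bar X,Y,\bar\nu,\bar L$, with $\bar L$ continuous and nondecreasing, such that
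$$\bar X=\bar w-\int\bar\nu\,d\bar L,\qquad Y\in D,\qquad\bar\nu\in N(Y)\ \ d\bar L\text{-a.e.},\qquad|\bar X-Y|\vee|X^n-Y|\le\varepsilon.\tag{10}$$

For (P), take $\bar X=X^n$, $Y=\Pi(X^n)$ and $\bar\nu\,d\bar L=n(X^n-Y)\,dt$. The distance bound is the argument of [S3] and [RW, Lemma 2.4]. Near $D$, the flow of $-nG$ multiplies the distance to $D$ by $e^{-nt}$. Comparing $X^n$ with this flow by Gronwall's lemma gives
$$\operatorname{dist}(X^n_t,D)\le e^{-n(t-t_k)}\operatorname{dist}(X^n_{t_k},D)+e^{\operatorname{Lip}G}c_1\varepsilon$$
for $t_k\le t\le t_{k+1}\wedge\zeta$. By induction, the distance is at most $3e^{\operatorname{Lip}G}c_1\varepsilon\le\varepsilon$.

For (E), take $Y=X^n$. Let $p_k$ be the vector subtracted by the projection at time $t_k$, with $p_0=0$. It is zero or a positive multiple of an element of $N(X^n_{t_k})$, and $|p_k|\le c_1\varepsilon$ if $t_k\le\zeta$. Set $\bar\nu\,d\bar L=np_k\,dt$ on $[t_k,t_{k+1})$. On that interval,
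$$\bar X_t-Y_t=\bar w_t-\bar w_{t_k}+(1-n(t-t_k))p_k,$$
which proves (10).

Put $J=\bar X-X$. On $[0,\zeta]$ we have $|X^n-X|\le|J|+2\varepsilon$ and
$$dJ=(\sigma(X^n)-\sigma(X))\,dW+(b(X^n)-b(X))\,dt+\nu\,dL-\bar\nu\,d\bar L.\tag{11}$$

### The exponential weight

The next lemma is an $L^p$ version of [RW, Lemma 2.3].

**Lemma 5.** *Let $V$ be a bounded nonnegative semimartingale on $[0,\zeta]$, with $V_0$ deterministic. Suppose that*
$$dV\le dM+CV(dt+dL+d\bar L)+dH,\qquad d\langle M\rangle\le CV^2dt,$$
*where $M$ is a continuous local martingale and $H$ is nondecreasing with $H_0=0$. Then*
$$\Big\|\sup_{t\le\zeta}V_t\Big\|_p\le C_p\big(V_0+\|H_\zeta\|_{2p}\big).$$

*Proof.* We first show that $\bar L_\zeta$ has all exponential moments, uniformly in $n$. Cut time at the successive moments at which $\bar w$ has moved by $\delta_1/2$. By (10) and Lemma 4, $\bar L$ increases by at most $C_0\delta_1$ on each piece before $\zeta$.

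Since the coefficients are bounded, the length $h$ of each piece satisfies $\mathbb E[e^{-\lambda h}\mid\text{past}]\le r(\lambda)$, where $r(\lambda)\to0$ as $\lambda\to\infty$. The probability that $j$ pieces end before $T$ is thus at most $e^{\lambda T}r(\lambda)^j$. This proves the assertion, and the same argument applies to $L_T$.

Now let $\Lambda=C(t+L+\bar L)$ and $\tilde V=e^{-\Lambda}V$. Then
$$\tilde V_t\le V_0+H_t+\int_0^te^{-\Lambda}dM,$$
and the last term has quadratic variation at most $C\int_0^t\tilde V^2ds$. The Burkholder–Davis–Gundy and Gronwall inequalities give $\|\sup\tilde V\|_{2p}\le C_p(V_0+\|H_\zeta\|_{2p})$. The Cauchy–Schwarz inequality removes the weight. ∎

## 4. A flattened distance, and the proof of Theorem 3

Choose a smooth odd function $\chi$ such that
$$\chi(s)=s\ \text{ for }|s|\le\varepsilon,\qquad0\le\chi'\le1,\qquad|\chi|\le2\varepsilon.$$
For $z\in\mathbb R^d$ and $|m|\le1$ define
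$$V(z,m)=\Big(|z|^2-2\int_0^{\langle z,m\rangle}\chi(s)\,ds+9\varepsilon^2\Big)^{1/2}.$$
If $|m|=1$, this function is constant in the direction $m$ within the slab $|\langle z,m\rangle|\le\varepsilon$.

The subtracted term lies in $[0,4\varepsilon|z|]$, so
$$\tfrac12|z|^2+\varepsilon^2\le V^2\le|z|^2+9\varepsilon^2.$$
With $s=\langle z,m\rangle$, we have
$$\nabla_zV=\frac{z-\chi(s)m}V,\qquad\nabla_mV=-\frac{\chi(s)z}V.$$
These formulas and one more differentiation give
$$|\nabla_zV|\le C,\quad|\nabla_mV|\le C\varepsilon,\quad|\nabla^2_zV|\le C/V,\quad|\nabla_z\nabla_mV|\le C,\quad|\nabla_m^2V|\le CV.\tag{12}$$

**Lemma 6.** *Fix $C_1>0$. Let $x,y\in D$, $|z-(y-x)|\le\varepsilon$, $|m|\le1$ and $V=V(z,m)$.*

1. *If $\nu\in N(x)$, then $\langle\nabla_zV,\nu\rangle\le CV+C|\nu-m|$.*
2. *If $\bar\nu\in N(y)$, then $-\langle\nabla_zV,\bar\nu\rangle\le CV+C|\bar\nu-m|$.*
3. *If $\bar\nu\in N(y)$ and $\operatorname{dist}(x,\partial D)\ge3\varepsilon$, then $-\langle\nabla_zV,\bar\nu\rangle\le CV$.*
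4. *If $\bar\nu\in N(y)$, and $m\in N(x_*)$ with $|x-x_*|\le C_1\varepsilon$, then*
$$-\langle\nabla_zV,\bar\nu\rangle\le CV+C\frac\varepsilon V|\bar\nu-m|.$$

*Proof.* Note that $|x-y|\le CV$. The function $F(s)=s-\chi(s)$ is odd and satisfies $F(s)\le(s-\varepsilon)^+$.

For part 1, the bound on $\nabla_z\nabla_mV$ reduces us to $m=\nu$. Then $V\langle\nabla_zV,\nu\rangle=F(\langle z,\nu\rangle)$, and (A) gives $\langle z,\nu\rangle\le\varepsilon+CV^2$. Part 2 follows by exchanging $x$ and $y$, since $V$ is even in $z$.

For the remaining parts, put $s=\langle z,m\rangle$ and $\bar s=\langle z,\bar\nu\rangle$, so that
$$V\langle\nabla_zV,\bar\nu\rangle=\bar s-\chi(s)\langle m,\bar\nu\rangle.$$
In part 3, the point $x+3\varepsilon\bar\nu$ lies in $D$. So (A) gives $\bar s\ge2\varepsilon-CV^2$, and the claim follows from $|\chi|\le2\varepsilon$.

In part 4, adding (A) at $x_*$ and at $y$ gives $\langle y-x_*,m-\bar\nu\rangle\le CV^2$. Since $|z-(y-x_*)|\le C\varepsilon$, we get
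$$s-\bar s\le CV^2+C\varepsilon|m-\bar\nu|.$$
Also $\bar s\ge-\varepsilon-CV^2$ by (A), so $F(\bar s)\ge-CV^2$. Using $\chi(s)\le\chi(\bar s)+(s-\bar s)^+$, we obtain
$$\bar s-\chi(s)\langle m,\bar\nu\rangle\ge F(\bar s)-(s-\bar s)^+-2\varepsilon|m-\bar\nu|\ge-CV^2-C\varepsilon|m-\bar\nu|.\qquad∎$$

We will always apply Lemma 6 with $(x,y,z)=(X_t,Y_t,J_t)$ and $t\le\zeta$. For such $t$ we have $|X^n_t-X_t|\le CV(J_t,m)$. In particular, the coefficients of $dW$ and $dt$ in (11) are bounded by $CV$.

**Proof of Theorem 3.** Extend the unit normal to a compactly supported $C^2$ field $m$ on $\mathbb R^d$ with $|m|\le1$. Apply Itô's formula to $V_t=V(J_t,m(X_t))$.

The process $m(X)$ has bounded coefficients with respect to $dW$, $dt$ and $dL$. By (12), the martingale part of $V$ therefore has integrand bounded by $CV$. The finite-variation terms are at most $CV(dt+dL)$, apart from
$$\langle\nabla_zV,\nu\rangle\,dL-\langle\nabla_zV,\bar\nu\rangle\,d\bar L.\tag{13}$$
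Here $\nu=m(X)$ and $|\bar\nu-m(X)|=|m(Y)-m(X)|\le CV$. By parts 1 and 2 of Lemma 6, (13) is at most $CV(dL+d\bar L)$.

Lemma 5 applies with $H=0$ and $V_0=3\varepsilon$. Together with (9), it gives $\|\mathcal E_n\|_p\le C\varepsilon$. ∎

## 5. Proof of Theorem 2

There is now no continuous normal field. We use a piecewise constant direction, updated each time $X$ visits the boundary layer. Below, $\mathbb B(x,r)$ denotes a closed ball.

### 5.1 Reduction to the oscillation of the normals

Set $\theta_0=0$ and, for $k\ge1$,
$$\tau_k=\inf\{t\ge\theta_{k-1}:\ \operatorname{dist}(X_t,\partial D)\le3\varepsilon\},$$
$$\theta_k=(\tau_k+\varepsilon^2)\wedge\inf\{t\ge\tau_k:\ |w_t-w_{\tau_k}|+|\bar w_t-\bar w_{\tau_k}|\ge\varepsilon\}.$$
We call $[\tau_k,\theta_k]$ the $k$th *visit*. By continuity, a bounded time interval contains finitely many visits. Choose measurably a point $x_k\in\partial D$ nearest to $X_{\tau_k}$, and a normal $m_k\in N(x_k)$.

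By Lemma 4 and (10), there is a constant $C_1\ge3$ such that
$$\sup_{[\tau_k,\theta_k]}|X-x_k|\le C_1\varepsilon,\qquad L_{\theta_k}-L_{\tau_k}\le C\varepsilon,\qquad\bar L_{\theta_k\wedge\zeta}-\bar L_{\tau_k\wedge\zeta}\le C\varepsilon.\tag{14}$$

Define
$$\omega(x,\rho)=\operatorname{diam}\bigcup_{y\in\partial D\cap\mathbb B(x,\rho)}N(y),\qquad\Omega(x)=\sum_{j\ge0}2^{-j}\omega(x,2^j\varepsilon),$$
with $\operatorname{diam}\emptyset=0$. Then $\omega\le2$ and $\Omega\le4$. Inclusion of balls gives
$$\omega(x,\rho)\le\frac{2\rho}\varepsilon\,\Omega(x)\ \text{ if }\rho\ge\varepsilon,\qquad\Omega(x)\le C\,\Omega(y)\ \text{ if }|x-y|\le C_1\varepsilon.\tag{15}$$

Let $m(t)=m_k$ on $[\tau_k,\tau_{k+1})$, and $m(t)=0$ before $\tau_1$. Put $V_t=V(J_t,m(t))$. Between updates, Itô's formula gives a martingale and a $dt$ term of the kind allowed in Lemma 5, together with the boundary term (13).

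Outside the visits, $dL=0$. By part 3 of Lemma 6, (13) is then at most $CV\,d\bar L$.

During the $k$th visit, $|Y-x_k|\le CV$. So (14) and (15) give
$$|\nu-m_k|\le C\,\Omega(x_k),\qquad|\bar\nu-m_k|\le C\frac V\varepsilon\,\Omega(x_k).$$
By parts 1 and 4 of Lemma 6, (13) is at most $C(V+\Omega(x_k))(dL+d\bar L)$.

Finally, by (12), $V$ jumps by at most $C\varepsilon$ at $\tau_1$ and by at most $C\varepsilon|m_{k+1}-m_k|$ at $\tau_{k+1}$.

In view of (14), Lemma 5 applies with $H_\zeta\le C\varepsilon(1+\Xi)$, where
$$\Xi=\sum_{k\ge1}\xi_k,\qquad\xi_k=1_{\{\tau_k\le T\}}\Omega(x_k)+1_{\{\tau_{k+1}\le T\}}|m_{k+1}-m_k|.$$
Together with (9), this gives $\|\mathcal E_n\|_p\le C\varepsilon(1+\|\Xi\|_{2p})$. Theorem 2 therefore follows from the next estimate.

**Proposition 7.** *For every $r\ge1$, $\|\Xi\|_r\le C_r\log^2(1/\varepsilon)$.*

### 5.2 A geometric estimate

Let $\Sigma=\{y\in D:\operatorname{dist}(y,\partial D)\le C_1\varepsilon\}$.

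**Lemma 8.** *For $x\in\mathbb R^d$ and $s\ge\varepsilon$,*
$$\int_{\Sigma\cap\mathbb B(x,s)}\Omega(y)\,dy\le C\varepsilon^2s^{d-2}\log(1/\varepsilon).$$

*Proof.* By a finite covering of $D$, and since $d\ge2$, we may assume that $s\le1$ and that $\mathbb B(x,10s)$ lies in one of finitely many boundary charts. In the chart, $\Sigma$ lies within vertical distance $C\varepsilon$ of the graph of $f$. Hence $|\Sigma\cap\mathbb B(x,s)|\le C\varepsilon s^{d-1}$.

We claim that for $\rho\ge\varepsilon$,
$$\int_{\Sigma\cap\mathbb B(x,s)}\omega(y,\rho)\,dy\le C\varepsilon\rho s^{d-2}.\tag{16}$$
For $\rho\ge s$ this follows from the volume bound. Let $\rho<s$, and write $\mathbb B'$ for balls in $\mathbb R^{d-1}$.

The function $g=f+C|\cdot|^2$ is convex and Lipschitz in the chart. So $\mu=\Delta g$ is a nonnegative measure, and testing against a cutoff function gives $\mu(\mathbb B'(x',4s))\le Cs^{d-2}$.

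Subtract from $g$ a supporting affine function at $y'$. This gives a convex function $\tilde g\ge0$ with $\tilde g(y')=0$. Its subgradients on $\mathbb B'(y',\rho)$ have norm at most
$$\begin{aligned}\rho^{-1}\sup_{\mathbb B'(y',2\rho)}\tilde g&\le C\rho^{-d}\int_{\mathbb B'(y',3\rho)}\tilde g(v)\,dv\le C\rho^{-d}\int_{\mathbb B'(y',3\rho)}\langle v-y',\nabla\tilde g(v)\rangle\,dv\\&=\frac C2\rho^{-d}\int(9\rho^2-|v-y'|^2)^+\,\mu(dv).\end{aligned}$$
We used the sub-mean-value inequality, convexity and integration by parts, in that order. Consequently,
$$\omega(y,\rho)\le C\rho+C\rho^{2-d}\mu(\mathbb B'(y',3\rho)).$$
By Fubini's theorem, the integral of the right side over $y'\in\mathbb B'(x',s)$ is at most $C\rho s^{d-2}$. The vertical integration contributes a factor $C\varepsilon$. This proves (16).

By (16), each term of $\Omega$ with $2^j\varepsilon\le1$ contributes at most $C\varepsilon^2s^{d-2}$. There are $O(\log(1/\varepsilon))$ such terms. By the volume bound, the remaining terms together contribute at most $C\varepsilon^2s^{d-1}$. ∎

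### 5.3 Proof of Proposition 7

We use the following known result. In a bounded Lipschitz domain, for every $T'<\infty$, the Neumann heat kernel satisfies
$$p_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad0<t\le T'.\tag{17}$$
See [Da, Theorem 3.2.9] and [BH2]. The associated diffusion solves (1) with $\sigma=I$ and $b=0$ from every starting point [BH1]. By uniqueness, (17) bounds the transition density of that solution.

**Removing the drift.** On $D$ we have $b=\sigma(\sigma^{\mathsf T}b/a)$, and $a$ is bounded above and away from zero. Girsanov's theorem gives a probability $\mathbb Q$ under which $w$ is a martingale on $[0,T+1]$, with covariation $a(X)I\,dt$. Under $\mathbb Q$, the process $\bar w$ still has bounded coefficients.

The density $d\mathbb P/d\mathbb Q$ lies in $L^2(\mathbb Q)$ and does not depend on $n$. By Cauchy–Schwarz, it suffices to prove the proposition under $\mathbb Q$. All expectations below are taken under $\mathbb Q$.

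**Summing over visits.** Split (17) over dyadic annuli and apply Lemma 8. For $\varepsilon^2\le t\le T'$ this gives
$$\int_\Sigma p_t(x,y)\Omega(y)\,dy\le C\varepsilon^2t^{-1}\log(1/\varepsilon).$$
For $t<\varepsilon^2$ the integral is at most $4$.

After any stopping time $\tau\le T$, and until $T+1$, $X$ is a reflected Brownian motion run with the clock $\int a(X)\,dt$. Integrating in time, we obtain
$$\mathbb E\Big[\int_\tau^{T+1}(1_\Sigma\Omega)(X_t)\,dt\ \Big|\ \mathcal F_\tau\Big]\le C\varepsilon^2\log^2(1/\varepsilon).\tag{18}$$

By Doob's inequality, $\theta_k-\tau_k\ge c\varepsilon^2$ with conditional probability at least $1/2$. During the visit, $X_t\in\Sigma$ and $\Omega(x_k)\le C\,\Omega(X_t)$, by (14) and (15). Thus, on $\{\tau_k\le T\}$,
$$\Omega(x_k)\le C\varepsilon^{-2}\,\mathbb E\Big[\int_{\tau_k}^{\theta_k}(1_\Sigma\Omega)(X_t)\,dt\ \Big|\ \mathcal F_{\tau_k}\Big].$$
The visits do not overlap, so (18) yields
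$$\mathbb E\Big[\sum_{i\ge k}1_{\{\tau_i\le T\}}\Omega(x_i)\ \Big|\ \mathcal F_{\tau_k}\Big]\le C\log^2(1/\varepsilon).\tag{19}$$

**The displacement between visits.** We claim that for all $\rho>0$,
$$\mathbb Q\big(\tau_{k+1}\le T,\ |x_{k+1}-x_k|>2\rho\ \big|\ \mathcal F_{\tau_k}\big)\le C\varepsilon/\rho.\tag{20}$$
Since $D$ is bounded, it suffices to treat $C_1\varepsilon<\rho\le1/(16dc_0)$. Put
$$h(y)=\langle x_k-y,m_k\rangle+c_0|y-x_k|^2,\qquad\psi(y)=|y-x_k|^2+8d\,h(y)(2\rho-h(y)).$$
On $D\cap\mathbb B(x_k,\rho)$ we have $h\ge0$ by (A), and also $h\le2\rho$ and $|\nabla h|\ge1/2$. On this set, therefore, $\psi\ge|y-x_k|^2$ and
$$\Delta\psi\le2d+8d\big(4dc_0\rho-\tfrac12\big)\le0.$$

There is no reflection between $\theta_k$ and $\tau_{k+1}$. Hence $\psi(X)$, started at $\theta_k$ and stopped at $\tau_{k+1}\wedge(T+1)$ or on leaving the ball, is a nonnegative supermartingale. Its initial value is at most $C\varepsilon\rho$ by (14). On the event in (20), it reaches a value at least $\rho^2$. This proves (20).

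Now split according to the dyadic size of $|x_{k+1}-x_k|$. By (20), on $\{\tau_k\le T\}$,
$$\mathbb E\big[1_{\{\tau_{k+1}\le T\}}|m_{k+1}-m_k|\ \big|\ \mathcal F_{\tau_k}\big]\le C\sum_{j\ge0}2^{-j}\omega(x_k,2^j\varepsilon)=C\,\Omega(x_k).\tag{21}$$

**Higher moments.** We finish with Khasminskii's argument. Each $\xi_k$ is at most $6$ and is $\mathcal F_{\tau_{k+1}}$-measurable. By (19) and (21), with $\Gamma=C\log^2(1/\varepsilon)$,
$$\mathbb E\,\Xi\le\Gamma,\qquad\mathbb E\Big[\sum_{i\ge k}\xi_i\ \Big|\ \mathcal F_{\tau_{k+1}}\Big]\le\Gamma\quad\text{for all }k.$$
For an integer $r\ge1$, successive conditioning gives
$$\mathbb E\,\Xi^r\le r!\;\mathbb E\sum_{k_1\le\dots\le k_r}\xi_{k_1}\cdots\xi_{k_r}\le r!\,\Gamma^r.$$
This proves Proposition 7, and with it Theorem 2. ∎
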